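\documentclass[reprint,eqsecnum,aps,amsmath,amssymb,nofootinbib,onecolumn]{revtex4-2}
\usepackage{hyperref}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Cutoff scale and horizon problem in delayed inflation with an arbitrary transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In delayed inflation, a transition epoch joins a de Sitter regime of Planck density to the slow roll. Kowalczyk and Mena Marug\'an argued that the non-oscillating vacuum then has a spectral cutoff at the wavenumber $k_0$ that leaves the horizon when the Planck regime ends. They concluded that the observed cutoff is compatible with a solution to the horizon problem if the transition is a sufficiently steep power law. We remove both the restriction on the transition and their replacement of the scalar mass with the tensor one. We prove that, whenever $k_0$ is well above the scale of the onset of the slow roll, the cutoff is at least an explicit multiple of $k_0$. For every non-accelerating power law, the underlying inequality becomes an exact sum rule. We also prove that the cutoff wavenumber times the comoving horizon accumulated after the Planck regime is at least the logarithm of the ratio between the Planck and slow-roll amplitudes, up to an explicit additive constant. This bound is optimal apart from that constant. With the observational values, it exceeds what the horizon problem requires for every transition, including the string-dominated one that had been discarded.
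\end{abstract}

\maketitle

\section{Introduction}

Slow-roll inflation accounts very well for the anisotropies of the cosmic microwave background (CMB), but at a Hubble parameter some six orders of magnitude below the Planck value \cite{Planck,Liu}. A universe that emerges at Planck density must therefore cross a preinflationary epoch before the slow roll starts. Such an epoch can reduce the primordial power spectrum (PPS) at long wavelengths. This effect has been studied for kinetic dominance \cite{Contaldi}, for sequences of constant equations of state \cite{Cicoli,Cai}, and recently for other descriptions of the onset of inflation \cite{Montes,Kouniatalis}. It may be related to the weak large-angle correlations of the CMB, which have been fitted with a cutoff $k_{min}$ in the PPS \cite{Melia,Liu} (see Ref.~\cite{Upadhyay} for updated constraints on cutoff models).

Liu and Melia objected that, if $k_{min}$ is the first mode to leave the horizon in the slow roll, this period is too short to solve the horizon problem \cite{Liu}. Kowalczyk and Mena Marug\'an replied that the position of the cutoff depends on the vacuum \cite{KM}. They joined a de Sitter Planck regime to the slow roll by a power law $H\propto a^{\beta-1}$, and adopted the non-oscillating vacuum associated with an asymptotic Hamiltonian diagonalization (NO AHD) \cite{AHD,EM}. A horizon-crossing argument led them to place the cutoff at the value $k_0$ of $aH$ at the end of the Planck regime, and to conclude that the conflict disappears for $\beta\lesssim-1/5$. They supported this with the spectra for $\beta=0,-1,-2$, computed with the tensor mass in place of the scalar one. Later work with this vacuum has dealt with specific backgrounds of loop quantum cosmology (LQC) \cite{KMP,Giesel}.

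The aim of this article is to settle both questions, the position of the cutoff and the size of the horizon, for an arbitrary transition and with the exact scalar mass. Let $\Pi(k)$ be the NO AHD spectrum divided by the standard slow-roll one. Given a threshold $0<\Pi_c<1$, we define the cutoff $k_c$ as the smallest wavenumber such that $\Pi(k)\geq\Pi_c$ for all $k\geq k_c$. Our first result is
\begin{equation}\label{main1}
k_c\geq\frac{2}{\pi}\artanh(\Pi_c)\,k_0\left[1-O\!\left(\frac{k_{inf}}{k_0}\right)\right],
\end{equation}
where $k_{inf}$ is the value of $aH$ at the onset of the slow roll. The correction is explicit and does not depend on the shape of the transition. Our second and principal result is
\begin{equation}\label{main2}
\sinh^2(k_cL)\geq\frac{\Pi_c\,\mathcal{Z}^2-1}{1-\Pi_c^2}.
\end{equation}
Here, $L$ is the conformal time from the end of the Planck regime to the end of inflation, and $\mathcal{Z}^2$ is the ratio between the standard spectra of those two epochs. Since $\mathcal Z$ is very large, a spectrum that is approximately scale invariant above $k_{min}$ forces $L$ to be long enough to solve the horizon problem. No condition like $\beta\lesssim-1/5$ is needed.

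Several tools that we use are known. The passage from a perturbation to its momentum is the duality of Ref.~\cite{BGV} (see also Ref.~\cite{Schmidt}). Jost functions have been used to reconstruct inflationary backgrounds \cite{Habib,Mastache}, and general upper bounds on Bogoliubov coefficients were given by Visser \cite{Visser}. The closest result in spirit is due to Ageeva and Stepanov \cite{Ageeva}, who used trace identities for the transmission amplitude to bound graviton production between static regions in terms of the conformal duration. Our two inequalities are cosmological counterparts of, respectively, the Bode--Fano limit on impedance matching \cite{Fano} and the minimum length of a transmission-line taper \cite{Klopfenstein}. To our knowledge, they have not been derived before for the PPS.

In Sec.~\ref{Sec2} we describe the model and recast it as a scattering problem. Section~\ref{Sec3} contains the proofs of the two inequalities and their comparison with observations. In Sec.~\ref{Sec4} we obtain sharper statements under the null energy condition and show that the bounds are essentially optimal. We discuss the results in Sec.~\ref{Sec5}. We set $G=c=\hbar=1$, except when quoting distances in megaparsecs.

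\section{Cosmological perturbations between two de Sitter epochs}
\label{Sec2}

Consider a flat homogeneous and isotropic universe with scale factor $a$ and Hubble parameter $H$. A prime denotes the derivative with respect to the conformal time $\tau$, and an asterisk denotes complex conjugation. The modes of the perturbations obey
\begin{equation}\label{MS}
v_k''+\left(k^2-\frac{z''}{z}\right)v_k=0 .
\end{equation}
For tensor perturbations $z=a$. For the scalar perturbations of a canonical inflaton, $z=a\sqrt{\epsilon/(4\pi)}$ with $\epsilon=-H'/(aH^2)$. The simplification of Ref.~\cite{KM} amounts to using $z=a$ for the scalars too. This section and the next cover both choices of $z$.

The Planck regime ends at $\tau_0$, where $aH=k_0$, and the slow roll starts at $\tau_{inf}$, where $aH=k_{inf}$. As in Ref.~\cite{KM}, we describe these two epochs at leading de Sitter order:
\begin{equation}\label{outer}
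\frac1z=h_P(\sigma_0-\tau)\quad(\tau<\tau_0),\qquad
\frac1z=h_{inf}(\sigma_{inf}-\tau)\quad(\tau_{inf}<\tau<\sigma_{inf}),
\end{equation}
with $\sigma_0=\tau_0+1/k_0$ and $\sigma_{inf}=\tau_{inf}+1/k_{inf}$. In each epoch, the constant $h$ equals $H$ if $z=a$, and $H\sqrt{4\pi/\epsilon}$ for the exact scalars. Inflation ends at $\sigma_{inf}$, up to an exponentially small correction. The quantities in Eq.~\eqref{main2} are
\begin{equation}
L=\sigma_{inf}-\tau_0=\ell+\frac1{k_{inf}},\qquad \ell=\tau_{inf}-\tau_0,\qquad \mathcal Z=\frac{h_P}{h_{inf}} .
\end{equation}
During the transition we only assume that $z$ is positive, bounded away from zero, and piecewise $C^1$. We allow for finitely many jumps, also at $\tau_0$ and $\tau_{inf}$. Across them, $v_k/z$ and $z^2(v_k/z)'$ are continuous \cite{Deruelle}.

In the slow roll, the general solution is
\begin{equation}\label{solu}
v_k=A_k\frac{e^{ik(\tau-\sigma_{inf})}}{\sqrt{2k}}\left[1+\frac{i}{k(\tau-\sigma_{inf})}\right]
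+B_k\frac{e^{-ik(\tau-\sigma_{inf})}}{\sqrt{2k}}\left[1-\frac{i}{k(\tau-\sigma_{inf})}\right].
\end{equation}
A similar formula holds in the Planck regime, with $\sigma_0$ and constants $\bar A_k$ and $\bar B_k$. From now on, $A_k$ and $B_k$ are the coefficients obtained from the Bunch--Davies data $\bar A_k=0$, $\bar B_k=1$. They satisfy $|B_k|^2-|A_k|^2=1$. The PPS of this state is $h_{inf}^2|B_k-A_k|^2/(4\pi^2)$. The NO AHD prescription of Refs.~\cite{EM,KM} replaces the coefficients with their norms, which gives
\begin{equation}\label{Pi}
\tilde{\mathcal P}(k)=\frac{h_{inf}^2}{4\pi^2}\,\Pi(k),\qquad \Pi(k)=\left(|B_k|-|A_k|\right)^2=\frac{|B_k|-|A_k|}{|B_k|+|A_k|}.
\end{equation}
The triangle inequality implies that
\begin{equation}\label{envelope}
\Pi(k)\leq|B_k-A_k|^2\leq\frac1{\Pi(k)} .
\end{equation}

It is convenient to introduce $u=i\sqrt{2/k}\,z(v_k/z)'$ and $\chi=i\sqrt{2/k}\,k^2v_k$. With $\gamma=z'/z$, the mode equation becomes
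\begin{equation}\label{system}
u'=-\gamma u-\chi,\qquad \chi'=\gamma\chi+k^2u ,
\end{equation}
and $zu$ and $\chi/z$ are continuous at the jumps. Wherever $z$ is twice differentiable,
\begin{equation}\label{Schr}
u''+(k^2-U)u=0,\qquad U=z\left(\frac1z\right)''.
\end{equation}
By Eq.~\eqref{outer}, the potential $U$ vanishes in both de Sitter epochs. Substituting Eq.~\eqref{solu}, we find
\begin{equation}\label{plane}
u=e^{-ik(\tau-\sigma_0)}\quad(\tau<\tau_0),\qquad
u=B_ke^{-ik(\tau-\sigma_{inf})}-A_ke^{ik(\tau-\sigma_{inf})}\quad(\tau>\tau_{inf}).
\end{equation}
Thus, $A_k$ and $B_k$ are the scattering data of a potential supported on the transition.

Let $f$ be the solution that equals $e^{ik(\tau-\tau_{inf})}$ after $\tau_{inf}$. Before $\tau_0$, it is a multiple of $e^{ik(\tau-\tau_0)}+R\,e^{-ik(\tau-\tau_0)}$, where
\begin{equation}\label{R}
R(k)=\frac{1-y(k)}{1+y(k)},\qquad y(k)=\left.-\frac{if'}{kf}\right|_{\tau_0^-}.
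\end{equation}
The function $R$ is meromorphic in $k$, since the system \eqref{system} and the data of $f$ are entire in $k$. The Wronskians of $f$ with $u$ and $u^*$ are constant, also across the jumps. Evaluating them on both sides of the transition, we get $|R|=|A_k|/|B_k|$ for real $k$. Hence,
\begin{equation}\label{PiR}
\artanh\Pi(k)=-\tfrac12\ln|R(k)| .
\end{equation}

For the exact scalars, it is necessary to go beyond piecewise power laws. A jump of $\epsilon$ is a jump of $z$, and it mixes frequencies by an amount that does not decay at large $k$ (see, e.g., Ref.~\cite{Aravind}). For smooth $z$, in contrast, one has $\Pi\geq\exp(-k^{-1}\int|U|d\tau)$ \cite{Visser}, so that $k_c$ is finite. If $k_c$ is infinite, our lower bounds hold trivially.

\section{Cutoff scale and solution to the horizon problem}
\label{Sec3}

We use the same observational values as Refs.~\cite{Liu,KM}:
\begin{equation}
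H_{inf}\approx0.57\times10^{-6}H_P,\qquad k_{min}=(3.14\pm0.36)\times10^{-4}\,{\rm Mpc}^{-1},\qquad r_{dec}\approx1.38\times10^4\,{\rm Mpc}.
\end{equation}
Here, $H_P^2=8\pi/3$ corresponds to Planck density, and $r_{dec}$ is the comoving distance to decoupling. The horizon problem is absent if light travels a comoving distance of at least $2r_{dec}$ between the Planck regime and decoupling. We count neither the Planck regime itself nor the time after inflation, since both could only help. It therefore suffices that
\begin{equation}\label{need}
k_{min}L\geq2r_{dec}k_{min}\approx8.7\pm1.0 .
\end{equation}
The fit to the data assumes a standard spectrum above $k_{min}$, so a viable model has $k_c\leq k_{min}$.

We first locate the cutoff, assuming that $k_0>k_{inf}$. For complex $k$, any solution of Eq.~\eqref{system} satisfies
\begin{equation}\label{flux}
\frac{d}{d\tau}\re\left(\frac{i\chi u^*}{k}\right)=-\im k\left(|u|^2+\frac{|\chi|^2}{|k|^2}\right),
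\end{equation}
and the differentiated quantity is continuous at the jumps. Let $\xi=-1/k$, so that $\im\xi=\im k/|k|^2$. For the solution $f$, the differentiated quantity equals $|f|^2(1-k_{inf}\im\xi)$ just after $\tau_{inf}$, and $|f|^2(\re y-k_0\im\xi)$ just before $\tau_0$. In the strip $0<\im\xi<1/k_{inf}$ the first value is positive, and by Eq.~\eqref{flux} the second is larger. It follows that $f(\tau_0^-)\neq0$ and
\begin{equation}\label{strip}
\re y>k_0\im\xi\qquad\text{for}\qquad0<\im\xi<\frac1{k_{inf}} .
\end{equation}
In particular, $R$ is analytic in the strip and $|R|<1$ there. No condition on the sign of $U$ has been used.

Take now $k=i\kappa$ with $k_{inf}<\kappa<k_0$. Then $y$ is real and larger than $k_0/\kappa$, so that $-\ln|R(i\kappa)|\leq2\artanh(\kappa/k_0)$. The logarithm of the norm of a bounded analytic function does not exceed the Poisson integral of its boundary values \cite{Duren}. We apply this fact in the strip at $\xi=i/\kappa$, and drop the contribution of the upper edge, which is not positive. Using Eq.~\eqref{PiR} and the evenness of $|R|$ on the real axis, we obtain
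\begin{equation}\label{fano}
\int_0^\infty\frac{k_{inf}\sin(\pi k_{inf}/\kappa)}{\cosh(\pi k_{inf}/k)-\cos(\pi k_{inf}/\kappa)}\,\artanh\Pi(k)\,\frac{dk}{k^2}\leq\artanh\frac{\kappa}{k_0}.
\end{equation}
The transition enters the weight and the right-hand side only through $k_0$ and $k_{inf}$.

Let us keep only the range $k\geq k_c$, where $\Pi\geq\Pi_c$. The integral of the weight over this range is
\begin{equation}
\frac2\pi\arctan\left[\tanh\left(\frac{\pi k_{inf}}{2k_c}\right)\cot\left(\frac{\pi k_{inf}}{2\kappa}\right)\right].
\end{equation}
Choosing $\kappa=\sqrt{k_0k_{inf}}$ and writing $\delta=\sqrt{k_{inf}/k_0}$, we conclude that
\begin{equation}\label{cutoff}
\tanh\left(\frac{\pi k_{inf}}{2k_c}\right)\leq\tan\left(\frac{\pi\delta}{2}\right)\tan\left(\frac{\pi\artanh\delta}{2\artanh\Pi_c}\right)\qquad\text{if }\delta<\Pi_c .
\end{equation}
The right-hand side is $\pi^2\delta^2[1+O(\delta^2)]/(4\artanh\Pi_c)$, which proves Eq.~\eqref{main1}.

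For instance, for $\Pi_c=1/2$ and $k_0\geq30k_{inf}$, the right-hand side is below $0.1721$, and hence $k_c>9k_{inf}$. The slow roll alone then meets the central value in condition \eqref{need}. A transition of $N$ e-folds has $k_0/k_{inf}=e^{-N}H_P/H_{inf}$, so this happens for every transition with $N\leq10.9$. This extends the mechanism of Ref.~\cite{KM} to arbitrary histories.

We next prove Eq.~\eqref{main2}, for which no relation between $k_0$ and $k_{inf}$ is required. According to Eq.~\eqref{plane},
\begin{equation}
F(k)\equiv B_k-A_k=u(\sigma_{inf}).
\end{equation}
The data $u=e^{ik/k_0}$ and $\chi=(ik-k_0)e^{ik/k_0}$ at $\tau_0^-$ are entire in $k$, and so is $F$. We need its value at the origin and its growth.

For $k=0$, Eq.~\eqref{system} shows that $\chi/z=u(1/z)'-u'/z$ is constant. This quantity equals $-h_P$ in the Planck regime and $-h_{inf}F(0)$ at $\sigma_{inf}$. Therefore, $F(0)=\mathcal Z$.

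For complex $k$, the logarithmic derivative of $|ku|^2+|\chi|^2$ is at most $2|\im k|+2|\gamma|$, and each jump multiplies this sum by a factor bounded independently of $k$. After $\tau_{inf}$, the function $u$ propagates freely for a time $1/k_{inf}$. Hence, $|e^{-ik/k_0}F(k)|\leq Ce^{L|\im k|}$ for some constant $C$. The even entire function $J(k)=F(k)F(-k)$ then satisfies
\begin{equation}\label{J}
J(0)=\mathcal Z^2,\qquad|J(k)|\leq C^2e^{2L|\im k|},\qquad J(k)=|B_k-A_k|^2\quad\text{for real }k .
\end{equation}

Because $J$ is even, we can define an entire function of exponential type at most $2L$ by
\begin{equation}
\mathcal G(s)=J\left(\sqrt{s^2+k_c^2}\right)-\frac{\Pi_c^{-1}+\Pi_c}{2}.
\end{equation}
Real values of $s$ correspond to $|k|\geq k_c$. By Eq.~\eqref{envelope}, on the real axis $\mathcal G$ is real and bounded in norm by $M=(\Pi_c^{-1}-\Pi_c)/2$. A theorem of Duffin and Schaeffer states that an entire function of exponential type at most $\sigma$, which is real and bounded by $M$ on the real axis, is bounded by $M\cosh(\sigma\im s)$ everywhere \cite{Boas}. The point $s=ik_c$ corresponds to $k=0$, and there the theorem gives
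\begin{equation}
\mathcal Z^2\leq\frac{\Pi_c^{-1}+\Pi_c}{2}+\frac{\Pi_c^{-1}-\Pi_c}{2}\cosh(2k_cL)=\Pi_c^{-1}+\left(\Pi_c^{-1}-\Pi_c\right)\sinh^2(k_cL).
\end{equation}
This is Eq.~\eqref{main2}. The proof used only that $\Pi_c\leq|B_k-A_k|^2\leq\Pi_c^{-1}$ above $k_c$. It therefore also applies when the phases of the coefficients are not removed, as in the case $\beta=0$ of Ref.~\cite{KM}.

For $\Pi_c=1/2$ and $\mathcal Z\geq100$, the inequality implies that
\begin{equation}\label{half}
k_cL\geq\ln\mathcal Z+0.49 .
\end{equation}
With $z=a$ we have $\ln\mathcal Z=\ln(H_P/H_{inf})\approx14.38$. For the exact scalars, $\mathcal Z^2=H_P^2/(\pi\epsilon_PA_s)$, where $A_s\approx2.1\times10^{-9}$ is the measured amplitude \cite{Planck} and $\epsilon_P$ is the value of $\epsilon$ in the Planck regime. The mere fact that $\epsilon_P<1$ gives $\ln\mathcal Z>10.48$, whatever the value of $H_{inf}$. Since $k_c\leq k_{min}$, we arrive at
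\begin{equation}\label{numbers}
k_{min}L>14.8\quad(z=a),\qquad\qquad k_{min}L>10.9\quad(\text{exact scalars}).
\end{equation}
Both values exceed the requirement \eqref{need}, including its uncertainty, for every transition. The threshold matters little. Even in the scalar case, the central value of that requirement is met for any $\Pi_c\geq0.007$.

Observations cover only a finite range of wavenumbers, but this does not spoil the conclusion. An entire function $g$ of exponential type at most $\sigma$ that is bounded on the real axis obeys \cite{Boas}
\begin{equation}
\ln|g(it)|\leq\sigma t+\frac t\pi\int_{-\infty}^\infty\frac{\ln|g(s)|}{s^2+t^2}\,ds,\qquad t>0 .
\end{equation}
Taking $g(s)=J(\sqrt{s^2+k_{min}^2})$ and $t=k_{min}$, and using $J\leq1/\Pi$, we find
\begin{equation}\label{window}
k_{min}L\geq\ln\mathcal Z-\frac12\int_{k_{min}}^\infty\ln\left[\frac1{\Pi(k)}\right]\frac{2k_{min}\,dk}{\pi k\sqrt{k^2-k_{min}^2}} .
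\end{equation}
The measure in this integral has unit mass, and its mass above a wavenumber $K$ is $(2/\pi)\arcsin(k_{min}/K)$. This is only $0.002$ for $K=0.1\,{\rm Mpc}^{-1}$. If $\Pi\geq1/2$ between $k_{min}$ and this $K$, and merely $\Pi\geq e^{-100}$ beyond, we still get $k_{min}L>10$ for the exact scalars.

The argument also extends to other vacua. A state with coefficients $\bar A_k$ and $\bar B_k$ in the Planck regime has the relative spectrum $|\bar B_kF-\bar A_kF^*|^2\geq J/(|\bar A_k|+|\bar B_k|)^2$. Thus, Eq.~\eqref{window} remains true if $1/\Pi$ is replaced with that relative spectrum times $(|\bar A_k|+|\bar B_k|)^2$.

\section{Analytic examples}
\label{Sec4}

In this section we take $z=a$, so the results apply to tensor modes and to the scalar model of Ref.~\cite{KM}. We assume that $H$ is continuous and piecewise $C^1$, that $H_P>H_{inf}$, and that the energy density $\rho$ and the pressure $P$ satisfy the null energy condition. Since $(1/a)'=-H$, the potential is a barrier:
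\begin{equation}\label{barrier}
U=-aH'=4\pi a^2(\rho+P)\geq0 .
\end{equation}
For any solution $\psi$ of Eq.~\eqref{Schr},
\begin{equation}\label{flux2}
\frac{d}{d\tau}\re\left(-\frac{i\psi'\psi^*}{k}\right)=-\im k\left(|\psi|^2+\frac{|\psi'|^2+U|\psi|^2}{|k|^2}\right).
\end{equation}
Consequently, $-if'/(kf)$ and $iu'/(ku)$ are analytic and have positive real part in the whole upper half of the $k$ plane, at all times.

Let $f_0$ be the solution $f$ for $k=0$, and let $m(\tau)=-f_0'/f_0$. By convexity, $f_0\geq1$. The function $1/a$ solves the same equation, and the Wronskian $f_0'/a+Hf_0$ equals $H_{inf}$. Therefore,
\begin{equation}\label{m}
m=a\left(H-\frac{H_{inf}}{f_0}\right),\qquad a(H-H_{inf})\leq m<aH .
\end{equation}

We can now use the Poisson inequality for $R$ in the half plane instead of the strip. For small $\kappa>0$, it reads
\begin{equation}\label{halfplane}
\frac2\pi\int_0^\infty\frac{\artanh\Pi(k)}{k^2+\kappa^2}\,dk\leq\frac1\kappa\artanh\frac1{y(i\kappa)} .
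\end{equation}
When $\kappa\to0$, the product $\kappa\,y(i\kappa)$ tends to $m(\tau_0)$. Monotone convergence then gives
\begin{equation}\label{sumrule}
\int_0^\infty\artanh\Pi(k)\,\frac{dk}{k^2}\leq\frac{\pi}{2m(\tau_0)},\qquad k_0\left(1-\frac{H_{inf}}{H_P}\right)\leq m(\tau_0)<k_0 .
\end{equation}
In particular, $k_c\geq(2/\pi)\artanh(\Pi_c)\,m(\tau_0)$, now without any condition on $k_{inf}/k_0$.

\subsection{Power-law transitions}

For $H\propto a^{\beta-1}$, the barrier is $U=(1-\beta)a^2H^2$, which does not increase in time if $\beta\leq0$. More generally, suppose that $U$ is positive, $C^1$, and nonincreasing on $[\tau_0,\tau_{inf}]$. This includes any mixture of a cosmological constant with fluids of positive density and constant $P/\rho\geq-1/3$. We will show that the first relation in Eq.~\eqref{sumrule} is then an equality.

For real $k>0$, let $n=|f|^2-1$ and $Q=|f'|^2+k^2|f|^2-2k^2$. Both vanish at $\tau_{inf}$, and $Q'=Un'$. The conserved current $\im(f^*f')=k$ gives $|f'|\geq k/|f|$, whence
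\begin{equation}\label{Qlow}
Q\geq\frac{k^2n^2}{1+n}\geq0 .
\end{equation}
Integrating $n'=Q'/U$ by parts, we obtain
\begin{equation}\label{nlow}
n(\tau)=\frac{Q(\tau)}{U(\tau)}+\int_\tau^{\tau_{inf}}Q\left(\frac1U\right)'d\tilde\tau\geq\frac{Q(\tau)}{U(\tau)}\geq0 .
\end{equation}
Thus, $\re y=|f(\tau_0)|^{-2}\leq1$ on the real axis.

Consider now $q(k)=ik[1-y(k)]$. Since $[e^{ik\tau}(f'-ikf)]'=e^{ik\tau}Uf$, we have
\begin{equation}
q(k)=\int_{\tau_0}^{\tau_{inf}}U(\tau)\,\frac{f(\tau)}{f(\tau_0)}\,e^{ik(\tau-\tau_0)}\,d\tau .
\end{equation}
This function is continuous in the closed upper half plane, where $f(\tau_0)\neq0$. It tends to zero at infinity, because there $f=e^{ik(\tau-\tau_{inf})}[1+O(1/k)]$ uniformly in the transition. It is positive on the imaginary axis, and $\im q=k(1-\re y)\geq0$ for real $k>0$. By the maximum principle, and because $q$ is not constant, $\im q>0$ in the open first quadrant. The symmetry $q(-k^*)=q(k)^*$ gives $\im q<0$ in the second one. Hence, $q$ takes no value in $(-\infty,0]$ in the upper half plane.

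In the factorization $-R=q/[(-ik)(1+y)]$, both factors of the denominator have positive real part. It follows that $\ln(-R)$ is analytic in the upper half plane and has bounded imaginary part. The real part of such a function is the Poisson integral of its boundary values \cite{Duren}. Therefore, Eq.~\eqref{halfplane} is an equality, and
\begin{equation}\label{exact}
\int_0^\infty\artanh\Pi(k)\,\frac{dk}{k^2}=\frac{\pi}{2m(\tau_0)} .
\end{equation}
For every $\beta\leq0$, this integral of the spectrum determines $k_0$, with a relative error of at most $H_{inf}/H_P$.

The same estimates bound the cutoff from above. Let $x=U(\tau_0)/k^2<1$. At $\tau_0$, Eqs.~\eqref{Qlow} and \eqref{nlow} imply that $n\leq x/(1-x)$ and $Q/k^2\leq x^2/(1-x)$. At that time we also have $Q/k^2=4|A_k|^2=\Pi+\Pi^{-1}-2$. Hence $\Pi\geq1-x$, which is Visser's bound for a single-peaked barrier \cite{Visser}. Together with Eq.~\eqref{exact}, it confines the cutoff of all power laws with $\beta\leq0$ to the interval
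\begin{equation}\label{twosided}
\frac2\pi\artanh(\Pi_c)\left(1-\frac{H_{inf}}{H_P}\right)\leq\frac{k_c}{k_0}\leq\sqrt{\frac{1-\beta}{1-\Pi_c}} .
\end{equation}

Two cases of Ref.~\cite{KM} provide checks. For radiation ($\beta=-1$), their coefficients give $|A_k|\to k_0^2/(2k^2)$ when $k_{inf}/k_0\to0$. Then $\artanh\Pi\to\frac14\ln(1+4k^4/k_0^4)$, and the integral in Eq.~\eqref{exact} of this limit is indeed $\pi/(2k_0)$. In the same limit, the weight that multiplies $\artanh\Pi\,dk/k^2$ in Eq.~\eqref{fano}, with $\kappa=\sqrt{k_0k_{inf}}$, approaches $2\kappa/\pi$ at fixed $k/k_0$. By Fatou's lemma, that inequality is therefore asymptotically saturated.

For strings ($\beta=0$), $U$ is a square barrier of height $k_0^2$ and width $\ell=\ln(H_P/H_{inf})/k_0$, and $k_{inf}=k_0$. At $k=k_0$ one has $|A_k|=k_0\ell/2\approx7.2$, so the half-power cutoff lies above $k_0$. Thus,
\begin{equation}
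k_cL>1+\ln(H_P/H_{inf})\approx15.4 ,
\end{equation}
in agreement with Eq.~\eqref{numbers}. This case was discarded in Ref.~\cite{KM} because only the slow-roll part of $L$ was counted. That the preinflationary part suffices for power laws with small $|\beta|$ was already noticed in Ref.~\cite{Liu}.

\subsection{Gradual transitions}

If the departure from the Planck regime is gradual, $aH$ keeps growing after $\tau_0$, and $k_0$ may be much smaller than its maximum. The horizon-crossing argument of Ref.~\cite{KM} suggests that this maximum is then the relevant scale. We now prove that it bounds the cutoff from below, for any barrier $U\geq0$.

Fix a time $\tau_1$ in the transition, and let $\lambda\geq0$ be the value of $u'/u$ at that time for $k=0$. Define, at $\tau_1$,
\begin{equation}
Y_1=\frac{iu'}{ku}-\frac{i\lambda}{k},\qquad Y_2=-\frac{if'}{kf}+\frac{i\lambda}{k}.
\end{equation}
Both functions have nonnegative real part in the upper half plane. For $Y_1$, this is so because the subtraction just removes the point mass at $k=0$ from the Herglotz representation \cite{Duren} of $iu'/(ku)$. The same property is inherited by $\Phi_1=1/(Y_1+Y_2)$ and $\Phi_2=1/(Y_1^{-1}+Y_2^{-1})$. The Herglotz representation then gives
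\begin{equation}\label{herg}
\frac{2\kappa}{\pi}\int_0^\infty\frac{\re\Phi_j(k)}{k^2+\kappa^2}\,dk\leq\Phi_j(i\kappa),\qquad j=1,2 .
\end{equation}

At $k=i\kappa$, we have $\Phi_1\leq-\kappa f/f'$. Letting $\kappa\to0$, we get $(2/\pi)\int_0^\infty\re\Phi_1\,dk/k^2\leq1/m(\tau_1)$. We also have $\Phi_2\leq Y_1\leq1$ at $k=i\kappa$. To see this, regard $\lambda$ and $d=\kappa Y_1(i\kappa)$ as functions of $\tau_1$. They satisfy $d'=\kappa^2-d^2-2\lambda d$ with $d(\tau_0)=\kappa$, so $d$ never exceeds $\kappa$.

For real $k$, on the other hand, $\re Y_1=|u|^{-2}$, $\re Y_2=|f|^{-2}$, and $|Y_1+Y_2|=2|B_k|/|uf|$. The Cauchy--Schwarz inequality yields
\begin{equation}
\re\Phi_1\re\Phi_2=\frac{(\re Y_1+\re Y_2)\left(|Y_2|^2\re Y_1+|Y_1|^2\re Y_2\right)}{|Y_1+Y_2|^4}\geq\frac{\re Y_1\re Y_2}{|Y_1+Y_2|^2}=\frac1{4|B_k|^2}.
\end{equation}
Note that $1/|B_k|=2\sqrt\Pi/(1+\Pi)$, an increasing function of $\Pi$. Applying the Cauchy--Schwarz inequality to the two integral bounds, we obtain
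\begin{equation}
\int_0^\infty\frac{2\sqrt\Pi}{1+\Pi}\,\frac{\kappa\,dk}{k\sqrt{k^2+\kappa^2}}\leq\pi\sqrt{\frac{\kappa}{m(\tau_1)}} .
\end{equation}
The left-hand side is at least $2\sqrt{\Pi_c}\,\arsinh(\kappa/k_c)/(1+\Pi_c)$. We choose $\kappa=3k_c$, note that $(\arsinh3)^2/(3\pi^2)>1/9$, and use Eq.~\eqref{m}. Since $\tau_1$ was arbitrary,
\begin{equation}\label{maxaH}
k_c\geq\frac{4\Pi_c}{9(1+\Pi_c)^2}\,\max_{\tau_0\leq\tau\leq\tau_{inf}}\left[a\,(H-H_{inf})\right].
\end{equation}
Smoothing the exit from the Planck regime cannot push the cutoff far below this scale.

\subsection{Nearly optimal transition}

Finally, we show that Eq.~\eqref{main2} cannot be improved by more than an additive constant in $k_cL$, even under the null energy condition. Given $\Pi_c$, set
\begin{equation}
\alpha_0=\frac{1-\sqrt{\Pi_c}}{1+\sqrt{\Pi_c}},\qquad t_0=\frac1{2\alpha_0k_{inf}},\qquad t(\tau)=t_0+\min(\tau-\tau_0,\ \tau_{inf}-\tau),
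\end{equation}
and consider in the transition the barrier
\begin{equation}
U=k_{inf}^2\left(1-\frac{t_0^2}{t^2}\right).
\end{equation}
It is nonnegative and vanishes at both ends. Integrating $(1/a)''=U/a$ backwards from the slow-roll data, we obtain a positive scale factor that satisfies Eq.~\eqref{barrier} and is of de Sitter form before $\tau_0$.

For $k\geq k_{inf}$, let $\omega=\sqrt{k^2-U}$ and $\alpha=\omega'/(2\omega^2)$. Outside the transition $\alpha=0$, whereas inside
\begin{equation}
|\alpha|=\frac{k_{inf}^2t_0^2}{2\left[(k^2-k_{inf}^2)t^2+k_{inf}^2t_0^2\right]^{3/2}}\leq\alpha_0 .
\end{equation}
This expression does not increase with $t$. For a real solution $\psi$ of Eq.~\eqref{Schr}, define
\begin{equation}
E=\omega\psi^2+\frac{\psi'^2}{\omega}+2\alpha\psi\psi',\qquad\text{so that}\qquad E'=2\alpha'\psi\psi' .
\end{equation}
We treat each jump of $\alpha$ as a monotonic change at fixed $\psi$ and $\psi'$. The ratio $2\psi\psi'/E$ lies between $-1/(1-\alpha)$ and $1/(1+\alpha)$. Hence, when $|\alpha|$ rises from $0$ to a value $\alpha_1$, $E$ is multiplied by at least $1-\alpha_1$. When $|\alpha|$ falls back to $0$, $E$ is multiplied by at least $1/(1+\alpha_1)$. Such a rise and fall happens once in each half of the transition, with $\alpha_1\leq\alpha_0$, since $\alpha$ changes sign at the midpoint. By Eq.~\eqref{plane}, the minimum over real solutions of the ratio between the final and initial values of $E$ is $\Pi(k)$. Therefore,
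\begin{equation}
\Pi(k)\geq\left(\frac{1-\alpha_0}{1+\alpha_0}\right)^2=\Pi_c\qquad\text{for }k\geq k_{inf},
\end{equation}
that is, $k_c\leq k_{inf}$.

It remains to estimate $\mathcal Z$. For $k=0$, the function $w=u'/u$ is nonnegative, vanishes at $\tau_0$, and obeys $w'=U-w^2$. Thus,
\begin{equation}
k_{inf}-w=\frac{k_{inf}^2-U+w'}{k_{inf}+w}\leq k_{inf}\frac{t_0^2}{t^2}+\left[\ln(k_{inf}+w)\right]' .
\end{equation}
We integrate over the transition and use that $\mathcal Z=F(0)$ is the value of $u\,(1+w/k_{inf})$ at $\tau_{inf}$. The result is $k_{inf}\ell\leq\ln\mathcal Z+1/\alpha_0$. Since $\mathcal Z$ depends continuously on $\ell$ and tends to one as $\ell\to0$, it takes every value larger than one. For each $\mathcal Z>1$ we have then found a background with
\begin{equation}\label{upper}
k_cL\leq\ln\mathcal Z+\frac2{1-\sqrt{\Pi_c}} .
\end{equation}
Combining this with Eq.~\eqref{main2}, the infimum of $k_cL$ over all transitions is $\ln\mathcal Z+O(1)$ at large $\mathcal Z$, for any fixed threshold. For $\Pi_c=1/2$ and $\mathcal Z\geq100$, it lies between $\ln\mathcal Z+0.49$ and $\ln\mathcal Z+6.83$.

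\section{Discussion}
\label{Sec5}

The proposal of Ref.~\cite{KM} rested on a horizon-crossing argument and three examples, and it solved the horizon problem only for power laws with $\beta\lesssim-1/5$. We have proved that, when $k_0\gg k_{inf}$, no transition can place the NO AHD cutoff much below $k_0$, either for tensor or for exact scalar perturbations. For the model of that reference, we have obtained an exact sum rule and a two-sided bound on the cutoff, valid for every $\beta\leq0$.

More importantly, the horizon problem imposes no restriction on the transition. The spectrum evolved from the Planck regime is an entire function of the wavenumber, with a growth rate limited by the elapsed conformal time. At $k=0$ it keeps its Planck value. It can only settle near the much smaller observed value for all $k\geq k_{min}$ if that time is at least about $\ln\mathcal Z/k_{min}$. The hierarchy between the Planck and inflationary scales, which was the origin of the difficulty, thus guarantees a large enough horizon. Depending on the transition, most of this horizon may be accumulated in the slow roll or before it.

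Our results have some limitations. Like Ref.~\cite{KM}, we have used linear perturbation theory up to Planck density, neglected slow-roll corrections in the two outer epochs, and taken Eq.~\eqref{Pi} as the definition of the NO AHD spectrum. For the exact scalars we have assumed a single canonical field with $\epsilon>0$, and we have not shown that $k_c$ is bounded above by a multiple of $k_0$. The best additive constant in the bound on $k_cL$ also remains to be found.

Lastly, in LQC the initial de Sitter epoch is replaced with a bounce and a period of superinflation, and the NO AHD spectrum again shows a cutoff of Planck origin \cite{EM,KMP,Giesel}. Our proofs use the Planck regime only through the data of the modes at $\tau_0$ and their analytic dependence on $k$. It would be interesting to see whether the data selected at the bounce lead to similar inequalities.

\end{document}
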